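\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tP}{\tilde{\Phi}}
\newcommand{\en}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{\textbf{Optimal expansion of Green functions and decay of boundary correctors in stochastic homogenization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

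\begin{abstract}
We study the Dirichlet Green function of an elliptic system with stationary random coefficients on a bounded $C^{2,\tau}$ domain, under a spectral gap condition. The annealed error in the two-scale expansion of its mixed derivatives is shown to be at most $C\eps|x-y|^{-d-1}$ for $d\ge3$, with an extra factor $\ln^{1/2}(2+|x-y|/\eps)$ for $d=2$. This removes the logarithmic losses in a theorem of Wang and Xu, and a Gaussian example gives a matching lower bound in every dimension. The main tool is a decay estimate for the boundary layer on curved domains. On a half-space it yields the exponent $d/2$ without loss. On a ball we show that an additional term of order $\eps$ cannot be avoided.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and assumptions}

\noindent
The mixed derivative of a Green function is the kernel that maps a source in divergence form to the gradient of the solution. Its two-scale expansion is therefore a very precise form of homogenization. For random coefficients on bounded domains, Wang and Xu \cite{WX} obtained such an expansion with an error of order $\eps$ up to logarithmic factors. The aim of this paper is to find the exact order of that error.

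We work in the setting of \cite{WX}. Let $d\ge2$, $\eps\in(0,1]$ and $\cL_\eps:=-\nabla\cdot a(\cdot/\eps)\nabla$, where
\begin{equation}\label{a:1}
\xi\cdot a(x)\xi\ge\lambda|\xi|^2,\qquad |a(x)\xi|\le\lambda^{-1}|\xi|\qquad\text{for all }x,\xi .
\end{equation}
Scalar notation is used, but the upper bounds and their proofs apply to systems, and $a$ need not be symmetric. The field $a$ is drawn from a stationary ensemble $\en{\cdot}$ obeying the spectral gap inequality
\begin{equation}\label{a:2}
\big\langle (F-\en{F})^2\big\rangle\le\lambda_1\Big\langle\int_{\R^d}\Big(\frac1{|B_1|}\int_{B_1(x)}\Big|\frac{\partial F}{\partial a}\Big|\Big)^2dx\Big\rangle ,
\end{equation}
where $\partial F/\partial a$ is the functional derivative. We also assume that for some $\alpha\in(0,1)$,
\begin{equation}\label{a:3}
\big\langle\|a\|_{C^{0,\alpha}(B_1)}^p\big\rangle\le\lambda_2(p)<\infty\qquad\text{for all }p<\infty .
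\end{equation}

Throughout, $\Omega$ is a bounded $C^{2,\tau}$ domain with $\tau\in(0,1)$ and diameter $R_0\ge1$, and $\delta(x):=\operatorname{dist}(x,\partial\Omega)$. Let $\phi_i$ be the whole-space correctors and $\bar a$ the homogenized coefficient (see Lemma \ref{L:corr}). The growth of $\phi$ is described by
\[
\mu_d(t):=\ln^{1/2}(2+t)\quad\text{if }d=2,\qquad \mu_d(t):=1\quad\text{if }d\ge3 .
\]
The Dirichlet correctors of Avellaneda and Lin \cite{AL} and the associated boundary layers are defined by
\begin{gather*}
\cL_\eps\Phi_{\eps,i}=0\ \text{ in }\Omega,\qquad \Phi_{\eps,i}=x_i\ \text{ on }\partial\Omega,\\
\tP_{\eps,i}:=\Phi_{\eps,i}-x_i,\qquad Q_{\eps,i}:=\tP_{\eps,i}-\eps\phi_i(\cdot/\eps).
\end{gather*}
A star marks the objects built from the adjoint field $a^*$. Let $G_\eps$ and $\bar G$ be the Dirichlet Green functions in $\Omega$ of $\cL_\eps$ and of $\bar\cL:=-\nabla\cdot\bar a\nabla$. The error of the expansion is
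\begin{equation}\label{def:E}
\cE_\eps(x,y):=\nabla_x\nabla_yG_\eps(x,y)-\nabla\Phi_{\eps,i}(x)\otimes\nabla\Phi^*_{\eps,j}(y)\,\partial_{x_i}\partial_{y_j}\bar G(x,y).
\end{equation}
This is the quantity studied in \cite{WX}, with $\partial_{ij}\bar G$ there read as $-\partial_{x_i}\partial_{y_j}\bar G$.

\subsection{Main results}

\begin{theorem}[Green function's expansion]\label{T:green}
Assume \eqref{a:1}--\eqref{a:3}. For all $p\in[1,\infty)$ and all distinct $x,y\in\Omega$,
\begin{equation}\label{main}
|x-y|^{d+1}\big\langle|\cE_\eps(x,y)|^p\big\rangle^{\frac1p}\lesssim\eps\,\mu_d\big(|x-y|/\eps\big).
\end{equation}
Moreover, let $\bar u\in C^{2,\tau}(\bar\Omega)$ be deterministic, and let $\cL_\eps u_\eps=\bar\cL\bar u$ in $\Omega$ with $u_\eps=\bar u$ on $\partial\Omega$. Then
\begin{equation}\label{main2}
\sup_{x\in\Omega}\big\langle|\nabla u_\eps(x)-\nabla\Phi_{\eps,i}(x)\partial_i\bar u(x)|^p\big\rangle^{\frac1p}\lesssim\eps\,\mu_d(1/\eps)\|\bar u\|_{C^{2,\tau}(\bar\Omega)}.
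\end{equation}
The constants depend only on $d,\lambda,\lambda_1,\lambda_2,\alpha,\tau,\Omega$ and $p$.
\end{theorem}

The proof rests on the following description of the boundary layer.

\begin{theorem}[boundary correctors]\label{T:layer}
Assume \eqref{a:1}--\eqref{a:3}. For all $p\in[1,\infty)$ and $x\in\Omega$,
\begin{equation}\label{layer}
\big\langle|\nabla Q_\eps(x)|^p\big\rangle^{\frac1p}\lesssim\Big(\frac{\eps}{\eps+\delta(x)}\Big)^{\frac d2}+\eps\ln^2\Big(2+\frac1{\eps+\delta(x)}\Big).
\end{equation}
For $d=2$ the second term is dominated by the first. On the half-space $\{x_d>0\}$ there is a solution of $\cL_1Q=0$ with $Q=-\phi$ on the boundary such that
\begin{equation}\label{half}
\big\langle|\nabla Q(x)|^p\big\rangle^{\frac1p}\lesssim(1+x_d)^{-\frac d2}.
\end{equation}
\end{theorem}

The last theorem shows that \eqref{main} is optimal, and that \eqref{layer} has the optimal order in $\eps$ on compact subsets of $\Omega$.

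\begin{theorem}[lower bounds]\label{T:lower}
Let $d\ge2$, $\Omega=B_1$ and $a=(2+\tanh\gamma)\mathrm{Id}$, where $\gamma$ is the centered stationary Gaussian field with covariance $e^{-|x|^2}$. There are constants $c,C>0$ with the following properties.
\begin{itemize}
\item[\emph{(i)}] If $C\eps\le r\le c$, there are $x,y\in\Omega$ with $r/2\le|x-y|\le2r$ and
\[
r^{d+1}\big\langle|\cE_\eps(x,y)|^2\big\rangle^{\frac12}\ge c\,\eps\,\mu_d(r/\eps).
\]
\item[\emph{(ii)}] There is $g\in C_0^\infty(\Omega)$ such that, for all $\eps\le c$,
\[
\sum_i\int_\Omega g\,\en{\partial_i\tP_{\eps,i}}=\sum_i\int_\Omega g\,\en{\partial_iQ_{\eps,i}}\ge c\,\eps .
\]
\end{itemize}
\end{theorem}

We now compare these statements with earlier work.

\begin{remark}
In \cite[Theorem 1.4]{WX} the right-hand side of \eqref{main} is
\[
\eps\mu_d^2(R_0/\eps)\ln(2+|x-y|/\eps).
\]
At macroscopic distances, Theorem \ref{T:green} thus replaces $\eps|\ln\eps|$ by $\eps$ when $d\ge3$, and $\eps|\ln\eps|^2$ by $\eps|\ln\eps|^{1/2}$ when $d=2$. The factor $\ln(2+|x-y|/\eps)$ is already present in the periodic theorem of Kenig, Lin and Shen \cite{KLS}. Our argument uses \eqref{a:2} and says nothing about that case. For random coefficients on $\R^d$, expansions were obtained by Bella, Giunti and Otto \cite{BGO} and by Armstrong, Kuusi and Mourrat \cite[Chapters 8, 9]{AKM}. Clozeau, Josien, Otto and Xu \cite[Proposition 4]{CJOX} went to second order on $\R^d$ for $d\ge3$. The new difficulties here are the boundary and the dimension two.
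\end{remark}

\begin{remark}
Bella, Fischer, Josien and Raithel \cite{BFJR1} proved \eqref{half} for $d\ge3$ with the exponent $d/2-\kappa$, for any $\kappa>0$. On bounded $C^{1,1}$ domains they obtained the exponent $1/3$ in \cite{BFJR2}. Both results come with stretched exponential moments, under a stronger form of \eqref{a:3}. The bound $\mu_d(R_0/\eps)\min\{1,\eps/\delta\}$ is \cite[Theorem 1.2]{WX}. We use the bootstrap of \cite{BFJR1}, in which averages of $\nabla Q$ are split into fluctuation and mean, and the mean gains one order of decay. That gain relies on tangential stationarity, which a curved domain lacks. Lemma \ref{L:stat} is our substitute. It plays the role that continuity of the boundary layer in the normal direction plays in the periodic theory \cite{GM,AKMP}. We do not know whether the factor $\ln^2$ in \eqref{layer} is needed.
\end{remark}

\begin{remark}
It is stated in \cite[Theorem 1.3]{WX} that $\en{|\nabla Q_\eps|^p}^{1/p}\lesssim(\eps/\delta)^{d/2-\kappa}$ on smooth bounded domains when $d\ge3$. Theorem \ref{T:lower}(ii) shows that this fails on a ball, and \eqref{layer} is a corrected form. The discrepancy arises in Step 4 of the proof of \cite[Lemma 6.3]{WX}, where an integral over the boundary layer that is of order $r^{-1}$ is bounded by $r^{-d/2}$. We use neither that lemma nor that theorem. A bias of order $\eps$ was predicted in the introduction of \cite{BFJR1}. We detect it through the energy of the boundary layer, which also enters the periodic formula of Moskow and Vogelius \cite{MV} for the boundary layer tail; see also \cite{Moskow}.
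\end{remark}

\subsection{Organization of the paper}

\noindent
Section \ref{S:prelim} states the results we quote and derives three basic lemmas from them. Section \ref{S:layer} proves Theorem \ref{T:layer} by comparing the domain with its translates.

Section \ref{S:green} proves Theorem \ref{T:green}. We first obtain the expansion with a logarithmic loss, and then insert it into the singular integral responsible for the loss. The kernel becomes deterministic, and the cancellations between scales can be computed. Section \ref{S:lower} proves Theorem \ref{T:lower}.

\subsection{Notations}

\begin{enumerate}
\item \emph{Scaling.} From now on $L:=1/\eps$, $D:=L\Omega$ and $\cL:=\cL_1$. The symbols $G,\bar G,\Phi,\tP,Q,\cE,\delta$ refer to $D$. Thus $\nabla Q_\eps(x)=\nabla Q(Lx)$ and $\cE_\eps(x,y)=L^d\cE(Lx,Ly)$. We write $\mu:=\mu_d$.
\item \emph{Estimates.} Constants in $\lesssim$ never depend on $L$. We set $\|X\|_p:=\en{|X|^p}^{1/p}$. For deterministic $A$, the notation $X=\cO(A)$ means that $\|X\|_p\lesssim_pA$ for every $p<\infty$. Such bounds can be multiplied, by H\"older's inequality, and integrated, by Minkowski's inequality.
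\item \emph{Geometry.} $U_r(x):=D\cap B_r(x)$. A \emph{local solution} in $U_r(x)$ solves $\cL u=0$ there and vanishes on $\partial D\cap B_r(x)$. Since $|\{\delta\le t\}\cap U_S(x)|\lesssim(t\wedge S)S^{d-1}$, every nonincreasing $f\ge0$ satisfies
\begin{equation}\label{cake}
\int_{U_S(x)}f(\delta)\lesssim S^{d-1}\int_0^Sf(t)\,dt .
\end{equation}
\item \emph{Functions.} $\cT_r(x)$ is the set of deterministic $g\in C_0^\infty(B_r(x))$ with $|\nabla^kg|\le r^{-d-k}$ for $k=0,1,2$. We fix a radial $\zeta\in C_0^\infty(B_1)$ with $\zeta\ge0$ and $\int\zeta=1$, and set $\zeta_r:=r^{-d}\zeta(\cdot/r)$. A field $Z$ is \emph{stationary} if $Z(a;x+z)=Z(a(\cdot+z);x)$. Repeated indices are summed.
\end{enumerate}

\section{Annealed estimates}\label{S:prelim}

\noindent
The next two lemmas collect the results we quote. They hold for $a^*$ as well, and so does everything deduced from them.

\begin{lemma}[extended correctors; {\cite[Lemma 1]{GNO}, \cite[Proposition 4.1]{JO}}]\label{L:corr}
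There are fields $\phi_i$ and $\sigma_{ijk}=-\sigma_{ikj}$, with stationary centered gradients, such that
\[
\nabla\cdot a(e_i+\nabla\phi_i)=0,\qquad q_i:=a(e_i+\nabla\phi_i)-\bar ae_i,\qquad q_{ij}=\partial_k\sigma_{ijk},
\]
where $\bar ae_i=\en{a(e_i+\nabla\phi_i)}$. They satisfy $\nabla\phi=\cO(1)$ and, for deterministic $g$,
\begin{equation}\label{clt}
\int g\,\nabla(\phi,\sigma)=\cO(\|g\|_{L^2}),\qquad(\phi,\sigma)(x)-(\phi,\sigma)(y)=\cO\big(\mu(|x-y|)\big).
\end{equation}
\end{lemma}

\begin{lemma}[annealed regularity]\label{L:quoted}
The following hold uniformly in $L\ge1$.
\begin{itemize}
\item[\emph{(i)}] \emph{(\cite[Corollary 2.9]{WX}; see also \cite{BFJR2}.)} There is $\mathcal C(x)=\cO(1)$ such that every local solution in $U_r(x)$, with $x\in D$ and $r\le R_0L$, satisfies
\begin{equation}\label{lip}
|\nabla u(x)|\le\mathcal C(x)\,r^{-d/2}\|\nabla u\|_{L^2(U_r(x))}.
\end{equation}
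\item[\emph{(ii)}] \emph{(\cite[Proposition 3.1]{WX}.)} With $s=|x-y|$,
\begin{equation}\label{green}
\nabla_x\nabla_yG(x,y)=\cO(s^{-d}),\qquad\nabla_xG(x,y)=\cO\big(s^{-d}(s\wedge\delta(y))\big),
\end{equation}
and symmetrically for $\nabla_yG$.
\item[\emph{(iii)}] \emph{(\cite[Theorem 1.2]{WXCZ}.)} If $v\in H^1_0(D)$ solves $\cL v=\nabla\cdot f$ with random $f$, then for $2\le p<\infty$,
\begin{equation}\label{cz}
\int_D\|\nabla v\|_p^2\lesssim\int_D\|f\|_{2p}^2 .
\end{equation}
\item[\emph{(iv)}] \emph{(Moment form of \eqref{a:2}; see \cite{JO}.)} For $2\le p<\infty$,
\begin{equation}\label{sg}
\|F-\en F\|_p^2\lesssim\int_{\R^d}\Big\|\frac{\partial F}{\partial a(z)}\Big\|_p^2dz .
\end{equation}
\end{itemize}
\end{lemma}

We also use classical Schauder theory. Almost surely $a\in C^{0,\alpha}(\bar D)$, so the usual Green and Poisson formulas hold for each realization. On balls of unit size the Schauder constants are polynomial in the H\"older norm of $a$ (see \cite[Lemma A.3]{JO}), hence $\cO(1)$. In particular $\|\nabla(\phi,\sigma)\|_{C^{0,\alpha}(B_1(x))}=\cO(1)$. Finally, $\bar v_m:=\partial_{x_m}\bar G(x,\cdot)$ satisfies, at $z\in D$ with $s=|z-x|$,
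\begin{equation}\label{gbar}
\begin{gathered}
|\bar v_m|\lesssim s^{-d}(s\wedge\delta),\qquad|\nabla^k\bar v_m|\lesssim s^{1-d-k}\quad(k=1,2),\\
[\nabla^2\bar v_m]_{C^{0,\tau}(U_{s/2}(z))}\lesssim s^{-1-d-\tau}.
\end{gathered}
\end{equation}

The following version of \cite[Theorem 1.2]{WX} has logarithms that do not involve $L$.

\begin{lemma}[first bounds on boundary correctors]\label{L:first}
For $x,y\in\bar D$ we have $\|\nabla\tP\|_{C^{0,\alpha}(U_1(x))}=\cO(1)$ and
\begin{equation}\label{first}
\nabla Q(x)=\cO\Big(\frac{\mu(\delta(x))}{1+\delta(x)}\Big),\qquad\tP(x)-\tP(y)=\cO\big(|x-y|\wedge\mu(|x-y|)\big).
\end{equation}
In particular $\tP=\cO(\delta\wedge\mu(\delta))$.
\end{lemma}

\begin{proof}
By \eqref{green}, the Poisson kernel satisfies $P(x,y)=\cO(\delta(x)|x-y|^{-d})$. It reproduces constants, and $Q=-\phi$ on $\partial D$. Hence
\[
\tP(x)=\int_{\partial D}P(x,y)\big(\phi(x)-\phi(y)\big)dS(y)=\cO\big(\mu(\delta(x))\big).
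\]
If $\delta(x)\le4$, the Schauder estimate gives $\|\nabla\tP\|_{C^{0,\alpha}(U_1(x))}=\cO(1)$. If $\delta(x)>4$, then $Q+\phi(x)=\cO(\mu(\delta(x)))$ on $B_{\delta(x)}(x)$, and Caccioppoli's inequality with \eqref{lip} bounds $\nabla Q(x)$ as claimed. Thus $\nabla\tP=\cO(1)$ everywhere, and the interior Schauder estimate gives the remaining H\"older bounds.

Extending $\tP$ by zero and integrating along a segment gives $\tP(x)-\tP(y)=\cO(|x-y|)$. For the bound $\cO(\mu(|x-y|))$, use $\tP=\cO(\mu(\delta))$ if $|x-y|\ge\delta(x)/2$. Otherwise, integrate $\nabla Q$ along the segment and use \eqref{clt}.
\end{proof}

The next lemma is a variant of \cite[Lemma 4]{BGO}; see also \cite{CJOX} and \cite[Lemma 5.1]{WX}. Our test functions need not vanish on $\partial D$, which allows a short proof.

\begin{lemma}[weak norm estimate]\label{L:weak}
Let $u$ be a random local solution in $U_r(x)$, with $x\in D$ and $r\le R_0L$. Then
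\begin{equation}\label{weak1}
\|\nabla u(x)\|_p\lesssim\frac1r\sup_{g\in\cT_r(x)}\Big\|\int_Dgu\Big\|_{2p}.
\end{equation}
If $B_r(x)\subset D$, then also
\begin{equation}\label{weak2}
\|\nabla u(x)\|_p\lesssim\sup_{g\in\cT_r(x)}\Big\|\int g\nabla u\Big\|_{2p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c=1/(4\sqrt d)$. By \eqref{lip}, it suffices to bound the quadratic mean of $\nabla u$ on $U_{cr/2}(x)$. Only \eqref{a:1} is used for this, so we may take $x=0$ and $r=1$. Extend $u$ by zero to $B_1$. Fix a cut-off $\eta$ equal to $1$ on $B_c$ and supported in the cube $(-2c,2c)^d$, and put $n=d+2$.

For $c/2\le s<t\le c$, let $\chi$ be a cut-off for $B_{(s+t)/2}$ in $B_t$. Caccioppoli's inequality, interpolation and Young's inequality give
\begin{align*}
\|u\|_{H^1(B_s)}&\le\frac{C}{t-s}\|\chi u\|_{L^2}\le\frac C{t-s}\|\chi u\|_{H^1}^{\frac n{n+1}}\|\chi u\|_{H^{-n}}^{\frac1{n+1}}\\
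&\le\frac12\|u\|_{H^1(B_t)}+\frac{C}{(t-s)^{C}}\|\eta u\|_{H^{-n}}.
\end{align*}
The standard iteration over radii yields $\|u\|_{H^1(B_{c/2})}\lesssim\|\eta u\|_{H^{-n}}$. By Minkowski's inequality,
\[
\big\|\,\|\eta u\|_{H^{-n}}\big\|_{2p}^2\lesssim\int_{\R^d}(1+|\xi|)^{-2n}\Big\|\int u\,\eta\, e^{-i\xi\cdot z}dz\Big\|_{2p}^2d\xi .
\]
Since $\|\eta e^{-i\xi\cdot z}\|_{C^2}\lesssim(1+|\xi|)^2$ and $2n-4>d$, we obtain \eqref{weak1}.

For \eqref{weak2}, apply the argument to $u-\int u\zeta_c$. Each test function $g$ is then replaced by $g-\zeta_c\int g$, which has mean zero. Integrating in one variable at a time, we can write it as $\nabla\cdot F$, where $F$ is smooth, supported in the cube, and $\|F\|_{C^2}\lesssim\|g\|_{C^2}$. An integration by parts ends the proof.
\end{proof}

A dot denotes the first variation under a perturbation $\dot a$ of $a$.

\begin{lemma}[fluctuation estimates]\label{L:fluct}
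Suppose that
\[
\dot F=\int_D\big(f_0:\dot a+f_i\cdot\nabla\dot\Phi_i+f_i^*\cdot\nabla\dot\Phi_i^*\big),
\]
where $f_0,f_i,f_i^*=\cO(H)$ pointwise for a deterministic function $H$. Then $F-\en F=\cO(\|H\|_{L^2})$. In particular, for deterministic $g\in L^2(D)$,
\begin{equation}\label{fluct}
\Big|\int_Dg\big(\nabla Q-\en{\nabla Q}\big)\Big|+\Big|\int_Dg\big(a\nabla Q-\en{a\nabla Q}\big)\Big|=\cO(\|g\|_{L^2}).
\end{equation}
\end{lemma}

\begin{proof}
This is the usual sensitivity argument \cite{GNO,JO}. The function $\dot\Phi_i\in H_0^1(D)$ solves $\cL\dot\Phi_i=\nabla\cdot\dot a\nabla\Phi_i$. If $v_i\in H_0^1(D)$ solves $\cL^*v_i=\nabla\cdot f_i$, then $\int f_i\cdot\nabla\dot\Phi_i=\int\nabla v_i\cdot\dot a\nabla\Phi_i$. The starred term is treated in the same way. As $\nabla\Phi,\nabla\Phi^*=\cO(1)$, the first claim follows from \eqref{sg} and \eqref{cz}. For \eqref{fluct}, apply it to $\int g\nabla\Phi$ and $\int ga\nabla\Phi$, and use \eqref{clt} for $\nabla\phi$ and $q=\nabla\cdot\sigma$.
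\end{proof}

\section{Boundary correctors}\label{S:layer}

\noindent
The contribution of the curvature will be measured by
\[
b(R):=L^{-1}\ln^2(2+L/R)\quad\text{if }d\ge3,\qquad b(R):=(RL)^{-1/2}\quad\text{if }d=2.
\]
In both cases $b(R)\lesssim(RL)^{-1/2}\lesssim R^{-1}$ for $R\lesssim L$. We omit the index of $Q_i$.

\begin{proposition}\label{P:layer}
Let $x\in D$ and $R=\delta(x)$. Then
\begin{equation}\label{Qsharp}
\nabla Q(x)=\cO\big((1+R)^{-d/2}+b(1+R)\big),
\end{equation}
and in particular $\nabla Q=\cO((1+\delta)^{-1})$. Moreover, for $g\in\cT_{R/2}(x)$,
\begin{equation}\label{Qmean}
\Big|\int g\en{\nabla Q}\Big|+\Big|\int g\en{a\nabla Q}\Big|\lesssim R^{-3/2}+(RL)^{-1/2}.
\end{equation}
\end{proposition}

Extend $\delta$ to the signed distance, negative outside $D$, and put $\nu:=\nabla\delta$. Choose $c_0=c_0(\Omega)\in(0,1)$ such that, with $t_0:=c_0L$, the function $\delta$ is $C^2$ on $\{|\delta|\le2t_0\}$ and $|\nu(z)-\nu(z')|\lesssim|z-z'|/L$ there. Let $\Sigma_t:=\{\delta=t\}$. Fix a smooth $h:\R\to[0,1]$ with $h=0$ on $(-\infty,2]$ and $h=1$ on $[4,\infty)$. Finally, define
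\[
\varpi(\vartheta,t):=\min\Big\{\vartheta\ln\Big(2+\frac1\vartheta\Big)\ln\Big(2+\frac1t\Big),\ \frac{\mu(t)}{1+t}\Big\}.
\]

\begin{lemma}[approximate tangential stationarity]\label{L:stat}
Let $0<t\le t_0$, let $z,z'\in\Sigma_t$, and set $\vartheta:=(1+|z-z'|)/L$. For every stationary field $Z$,
\[
\big|\en{Z(z)\nabla Q(z)}-\en{Z(z')\nabla Q(z')}\big|\lesssim\|Z\|_2\,\varpi(\vartheta,t).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Reduction. Let $\tP',Q',\delta'$ belong to the translated domain $D':=D+z-z'$. By stationarity, $\en{Z(z')\nabla Q(z')}=\en{Z(z)\nabla Q'(z)}$. The function $W:=\tP-\tP'$ solves $\cL W=0$ in $D\cap D'$, and $\nabla W=\nabla Q-\nabla Q'$. By \eqref{first}, $\nabla W(z)=\cO(\mu(t)/(1+t))$. It remains to show that
\begin{equation}\label{W}
\nabla W(z)=\cO\big(\vartheta\ln(2+1/\vartheta)\ln(2+1/t)\big).
\end{equation}
We have $\delta(z)=\delta'(z)$, and $|\nabla\delta-\nabla\delta'|\lesssim\vartheta$ on $B_{t_0}(z)$. Hence there is $M=M(\Omega)\ge1$ with
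\begin{equation}\label{dd}
|\delta(w)-\delta'(w)|\le M\vartheta|w-z|\qquad\text{for }w\in B_{t_0}(z).
\end{equation}
Let $\ell:=c_0/\vartheta\le t_0$. If $4M\vartheta\ge1$ or $t\ge\ell$, the bound $\cO(\mu(t)/(1+t))$ already implies \eqref{W}. So assume $4M\vartheta<1$ and $t<\ell$.

\textbf{Step 2.} Proof of \eqref{W}. Let $\chi_1$ be a cut-off for $B_{\ell/2}(z)$ in $B_\ell(z)$, and let
\[
\chi_2(w):=h\Big(\frac{\delta(w)}{M\vartheta|w-z|}\Big),\qquad\chi:=\chi_1\chi_2 .
\]
Then $\chi=1$ near $z$. By \eqref{dd}, $\delta/2\le\delta'\le3\delta/2$ on $\operatorname{supp}\chi$, which is a compact subset of $D\cap D'$. On this set Lemma \ref{L:first} gives $|W|+\delta|\nabla W|=\cO(\delta\wedge\mu(\delta))$. Since
\[
\cL(\chi W)=-\nabla\cdot(aW\nabla\chi)-\nabla\chi\cdot a\nabla W\qquad\text{in }D,
\]
the Green representation and \eqref{green} yield
\[
\|\nabla W(z)\|_p\lesssim\int_D\frac{|\nabla\chi(w)|\,\big(\delta(w)\wedge\mu(\delta(w))\big)}{|w-z|^d}\,dw .
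\]
The term with $\nabla\chi_1$ is at most $C\mu(\ell)/\ell\lesssim\vartheta\ln(2+1/\vartheta)$. The term with $\nabla\chi_2$ is supported in
\[
\Lambda:=\big\{w\in B_\ell(z):\ 2M\vartheta|w-z|\le\delta(w)\le4M\vartheta|w-z|\big\}.
\]
On $\Lambda$ we have $\delta|\nabla\chi_2|\lesssim1$ and $t\le\delta(w)+|w-z|\le2|w-z|$. Also $|\Lambda\cap B_S(z)|\lesssim\vartheta S^d$ for all $S>0$. This term is therefore at most
\[
C\int_\Lambda\frac{dw}{|w-z|^d}\lesssim\vartheta\ln(2+\ell/t),
\]
and \eqref{W} follows.
\end{proof}

The next lemma is a weak form of the fact that $(a-\bar a)\nabla Q$, the homogenization commutator of \cite{DGO}, is a divergence. Put
\[
A_1(t):=(1+t)^{-d/2},\qquad A_2(t):=\mu(t).
\]

\begin{lemma}[mean of the commutator]\label{L:comm}
There are deterministic fields $N_1,N_2$ on $D$ such that every deterministic Lipschitz vector field $F$ on $\bar D$ satisfies
\begin{equation}\label{comm}
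\int_DF\cdot\en{(a-\bar a)\nabla Q}=\int_D\big(N_1\cdot F+N_2:\nabla F\big).
\end{equation}
For $k=1,2$, and with $z,z',t,\vartheta$ as in Lemma \ref{L:stat},
\begin{equation}\label{Nk}
|N_k|\lesssim A_k(\delta)\|\nabla Q\|_2,\qquad|N_k(z)-N_k(z')|\lesssim A_k(t)\varpi(\vartheta,t).
\end{equation}
\end{lemma}

\begin{proof}
Split $(\phi^*,\sigma^*)=(\hat\phi,\hat\sigma)+(\check\phi,\check\sigma)$, where
\[
(\check\phi,\check\sigma)(z):=\int(\phi^*,\sigma^*)(z+\delta(z)y)\zeta(y)\,dy .
\]
We have $(a-\bar a)^*e_j=\nabla\cdot\sigma^*_j-a^*\nabla\phi_j^*$. Let $f$ be Lipschitz with compact support in $D$. The equation $\cL Q=0$ and the skew-symmetry of $\hat\sigma_j$ give
\[
\int f\,(\nabla\cdot\hat\sigma_j-a^*\nabla\hat\phi_j)\cdot\nabla Q=\int\big((a^*\hat\phi_j-\hat\sigma_j)\nabla f\big)\cdot\nabla Q .
\]
Taking $f=h(\delta)F_j$, we obtain \eqref{comm} with
\begin{align*}
N_{1,j}&=\Big\langle\Big[(1-h(\delta))(a-\bar a)^*e_j+h'(\delta)(a^*\hat\phi_j-\hat\sigma_j)\nu+h(\delta)(\nabla\cdot\check\sigma_j-a^*\nabla\check\phi_j)\Big]\cdot\nabla Q\Big\rangle,\\
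N_{2,jl}&=h(\delta)\big\langle(a^*\hat\phi_j-\hat\sigma_j)e_l\cdot\nabla Q\big\rangle .
\end{align*}
At a point with $\delta(z)=t\ge2$,
\begin{align*}
\hat\phi(z)&=\int\big(\phi^*(z)-\phi^*(z+ty)\big)\zeta(y)\,dy,\\
\nabla\check\phi(z)&=\int\nabla\phi^*(z+ty)\zeta(y)\,dy+\nu(z)\int y\cdot\nabla\phi^*(z+ty)\zeta(y)\,dy .
\end{align*}
For fixed $t$ these three integrals are stationary fields. By \eqref{clt}, the first is $\cO(\mu(t))$ and the other two are $\cO(t^{-d/2})$. The same holds for $\sigma^*$. Hence, on $\Sigma_t$, each component of $N_k$ is a finite sum of terms $\en{Z\cdot\nabla Q}$ and $\nu_l\en{Z\cdot\nabla Q}$, with $Z=\cO(A_k(t))$ stationary. Now \eqref{Nk} follows from Lemma \ref{L:stat}, the Lipschitz bound on $\nu$, and \eqref{first}.
\end{proof}

\begin{lemma}[one-order improvement]\label{L:improve}
Let $R=\delta(x)\ge1$, and suppose that $\|\nabla Q\|_2\le\omega$ on $\{R/2\le\delta\le3R/2\}$. Then, for $g\in\cT_{R/2}(x)$,
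\[
\Big|\int g\en{\nabla Q}\Big|+\Big|\int g\en{a\nabla Q}\Big|\lesssim\frac{\mu(R)}R\,\omega+b(R).
\]
\end{lemma}

\begin{proof}
We take $g$ vector-valued. By Lemma \ref{L:comm}, $|\int g\cdot\en{(a-\bar a)\nabla Q}|\lesssim\omega\mu(R)/R$. So only $\int g\cdot\en{\nabla Q}$ has to be estimated.

\textbf{Step 1.} Duality. Let $\bar v\in H_0^1(D)$ solve $\bar\cL^*\bar v=\nabla\cdot g$, and put $\rho(z):=R+|z-x|$. Note that $\delta\le\rho\lesssim L$. By \eqref{gbar}, $|\bar v|\lesssim\rho^{1-d}$, and local Schauder estimates give
\[
|\nabla^k\bar v|\lesssim\rho^{1-d-k},\qquad k=1,2 .
\]
We have $\en{\nabla Q}=\nabla\en{\tP}$ with $\en\tP\in H_0^1(D)$, and $\int\nabla\bar v\cdot a\nabla Q=0$. Therefore
\begin{equation}\label{dual}
\begin{aligned}
\int g\cdot\en{\nabla Q}&=-\int_D\nabla\bar v\cdot\bar a\en{\nabla Q}=\int_D\nabla\bar v\cdot\en{(a-\bar a)\nabla Q}\\
&=\int_D\big(N_1\cdot\nabla\bar v+N_2:\nabla^2\bar v\big).
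\end{aligned}
\end{equation}
Since $\int_{\{0<\delta\le2R\}}\rho^{1-d-k}\lesssim R^{1-k}$, the region $\{R/2\le\delta\le3R/2\}$ contributes at most $C\omega\mu(R)/R$ to the last integral. On $\{\delta\ge t_0\}$ we have $\rho\sim L$, so by \eqref{first} this region contributes at most $C\mu^2(L)L^{-2}\lesssim b(R)$. What remains is the union of the surfaces $\Sigma_t$ with $t\in(0,t_0)\setminus[R/2,3R/2]$.

\textbf{Step 2.} Cancellation on $\Sigma_t$. Fix such a $t$. Then $\Sigma_t$ is the $C^2$ boundary of $\{\delta>t\}$ and does not meet $\operatorname{supp}g$. Let $w$ be $\bar v$ or one of its first derivatives. The divergence theorem gives
\[
\int_{\Sigma_t}\nu\cdot\bar a^*\nabla w\,dS=0,\qquad\int_{\Sigma_t}(\nu_i\partial_jw-\nu_j\partial_iw)\,dS=0 .
\]
By ellipticity, $|\xi|\lesssim|e\cdot\bar a^*\xi|+\sum_{i,j}|e_i\xi_j-e_j\xi_i|$ for every $\xi$ and every unit vector $e$ with components $e_i$. Let $z_t$ be a point of $\Sigma_t$ nearest to $x$. Choosing $e=\nu(z_t)$ and $\xi=\int_{\Sigma_t}\nabla w\,dS$, we find
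\[
\Big|\int_{\Sigma_t}\nabla^k\bar v\,dS\Big|\lesssim\int_{\Sigma_t}|\nu-\nu(z_t)|\,|\nabla^k\bar v|\,dS\lesssim\int_{\Sigma_t}\frac\rho L\,\rho^{1-d-k}dS .
\]
Here we used $1+|z-z_t|\le2\rho(z)$ on $\Sigma_t$. Now write $N_k=(N_k-N_k(z_t))+N_k(z_t)$. From \eqref{Nk} and \eqref{first} we get
\begin{equation}\label{level}
\Big|\int_{\Sigma_t}N_k\cdot\nabla^k\bar v\,dS\Big|\lesssim A_k(t)\int_{\Sigma_t}\varpi(\rho/L,t)\,\rho^{1-d-k}dS .
\end{equation}

\textbf{Step 3.} Summation. Integrate \eqref{level} in $t$, and split $D$ into the shells $\{S\le\rho<2S\}$ with $S=2^jR\lesssim L$. We apply \eqref{cake} on each shell. If $d\ge3$, a shell contributes at most a constant times
\[
S^{-k}\,\frac SL\ln\Big(2+\frac LS\Big)\int_0^SA_k(t)\ln\Big(2+\frac1t\Big)dt\lesssim\frac1L\ln\Big(2+\frac LS\Big).
\]
If $d=2$, we bound the minimum in $\varpi$ by the geometric mean with weights $2/3$ and $1/3$. This gives $\varpi(\vartheta,t)\lesssim\vartheta^{1/2}t^{-1/4}$ for $\vartheta\lesssim1$. The function $A_1(t)t^{-1/4}$ is integrable on $(0,\infty)$, and $A_2(t)t^{-1/4}\lesssim1+t^{-1/4}$. So a shell contributes at most $C(SL)^{-1/2}$. In both cases the sum over $S$ is at most $Cb(R)$.
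\end{proof}

\textbf{Proof of Proposition \ref{P:layer}.}
For $R<1$ both claims follow from $\nabla Q=\cO(1)$. Suppose that, for some $\beta>0$,
\begin{equation}\label{ind}
\nabla Q=\cO\big((1+\delta)^{-\beta}+b(1+\delta)\big)\qquad\text{in }D .
\end{equation}
By \eqref{first} this holds with $\beta=1/2$. Let $R=\delta(x)\ge1$ and apply \eqref{weak2} to $Q$ in $B_{R/2}(x)$. The fluctuation of $\int g\nabla Q$ is bounded by \eqref{fluct}, and its mean by Lemma \ref{L:improve}. As $\mu(R)\lesssim R^{1/2}$, we get
\[
\nabla Q(x)=\cO\big(R^{-d/2}+R^{-\beta-1/2}+b(R)\big).
\]
Thus \eqref{ind} holds with $\min\{\beta+1/2,d/2\}$ in place of $\beta$. After $d-1$ steps we reach \eqref{Qsharp}. Lemma \ref{L:improve} with $\omega=C/R$ then gives \eqref{Qmean}.
\qed

\medskip
\textbf{Proof of Theorem \ref{T:layer}.}
The estimate \eqref{layer} is \eqref{Qsharp} rescaled. For \eqref{half}, take $\Omega=B_1(e_d)$, so that $D$ increases to the half-space as $L\to\infty$. By Lemma \ref{L:first}, the zero extensions of $\tP$ are bounded in $L^2(\en\cdot;H^1(B_S))$ for every $S$. Along a subsequence they converge weakly to a solution of the corrector equation in the half-space that vanishes on its boundary. Subtracting $\phi$ gives $Q$. Since $b(R)\to0$ for fixed $R$, weak lower semicontinuity and \eqref{Qsharp} give \eqref{half} for almost every $x$. Continuity of $\nabla Q$ and Fatou's lemma extend it to every $x$.
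\qed

\medskip
By \eqref{half} and the Borel--Cantelli lemma along dyadic radii, the averages of $|\nabla Q|^2$ over large half-balls tend to zero almost surely. So $-Q$ is the boundary layer corrector of \cite[Theorem 1]{BFJR1}.

\section{Green function's expansion}\label{S:green}

\noindent
For deterministic $\bar u\in C^{2,\tau}(\bar D)$, let $\cS\bar u$ be the solution of $\cL u=\bar\cL\bar u$ in $D$ with $u=\bar u$ on $\partial D$, and set
\[
\cR\bar u:=\nabla\cS\bar u-\nabla\Phi_i\,\partial_i\bar u .
\]
Let $x\in D$ and $1\le r\le R_0L$. We call $\bar u$ \emph{$(x,r)$-admissible} if, for all $z\in D$,
\begin{equation}\label{adm}
|\nabla^2\bar u(z)|\le\frac r{r+|z-x|},\qquad|\nabla^2\bar u(z)-\nabla^2\bar u(x)|\le\Big(\frac{|z-x|}r\Big)^\tau .
\end{equation}

\begin{proposition}\label{P:err}
If $\bar u$ is $(x,r)$-admissible, then $\cR\bar u(x)=\cO(\mu(r))$.
\end{proposition}

In this section we fix $x\in D$ and a direction $e_n$, and write
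\[
s:=|z-x|,\qquad v:=\partial_{x_n}G(x,\cdot),\qquad\bar v_m:=\partial_{x_m}\bar G(x,\cdot),\qquad\bar v:=\partial_n\Phi_m(x)\,\bar v_m .
\]
We normalize $\phi,\sigma,\phi^*,\sigma^*$ to vanish at $x$, so that they are $\cO(s\wedge\mu(s))$. This does not affect $\nabla Q$. We also put $E_0(r):=\ln^2(2+r)$.

\begin{lemma}[passage to Green functions]\label{L:transfer}
Let $E=\mu$ or $E=E_0$. Suppose that, for both $a$ and $a^*$ and for all $z$ and $r$, every $(z,r)$-admissible $\bar u$ satisfies $\cR\bar u(z)=\cO(E(r))$. Then
\[
\cE(x,y)=\cO\big(E(r)r^{-d-1}\big)\qquad\text{whenever }r:=|x-y|\ge1 .
\]
\end{lemma}

\begin{proof}
As in \cite{BGO,CJOX,WX}, we treat one variable at a time and use the weak norm estimate.

\textbf{Step 1.} Reduction. Let $\eta$ be a cut-off for $B_{r/4}(y)$ in $B_{r/2}(y)$. Put $\bar V_m:=\eta\bar v_m$ and $V_m:=\cS^*\bar V_m$. By \eqref{gbar}, $cr^{d+1}\bar V_m$ is $(y,r)$-admissible for some constant $c>0$. Hence
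\[
\nabla V_m(y)=\nabla\Phi_j^*(y)\partial_j\bar v_m(y)+\cO(E(r)r^{-d-1}).
\]
It remains to bound $\nabla w(y)$, where $w:=v-\partial_n\Phi_m(x)V_m$ is a local solution for $\cL^*$ in $U_{r/4}(y)$. By \eqref{weak1}, it suffices to show that for $g\in\cT_{r/4}(y)$,
\begin{equation}\label{two}
\int_Dg(v-\bar v)=\cO(E(r)r^{-d}),\qquad\int_Dg(V_m-\bar V_m)=\cO(E(r)r^{-d}).
\end{equation}

\textbf{Step 2.} Proof of \eqref{two}. Let $\bar u\in H^1_0(D)$ solve $\bar\cL\bar u=g$, and let $u:=\cS\bar u$. By \eqref{gbar} and local Schauder estimates,
\[
|\nabla^k\bar u(z)|\lesssim(r+|z-y|)^{2-d-k}\quad(k=1,2),\qquad[\nabla^2\bar u]_{C^{0,\tau}(D)}\lesssim r^{-d-\tau}.
\]
So $cr^d\bar u$ is $(z,r)$-admissible whenever $|z-y|\le r$, and $\cR\bar u(z)=\cO(E(r)r^{-d})$ at all such $z$. The first integral in \eqref{two} equals $e_n\cdot\cR\bar u(x)$, so it obeys the claimed bound.

For the second, let $F:=\bar a^*\nabla\bar V_m$. It is supported in $B_{r/2}(y)$, and $|F|+r|\nabla F|\lesssim r^{-d}$. Testing the equations gives $\int gV_m=\int\nabla V_m\cdot a\nabla u=\int F\cdot\nabla u$ and $\int g\bar V_m=\int F\cdot\nabla\bar u$. Thus
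\[
\int_Dg(V_m-\bar V_m)=\int_DF\cdot\cR\bar u+\int_D\partial_i\bar u\,F\cdot\nabla\big(\tP_i-\tP_i(y)\big).
\]
The first term is $\cO(E(r)r^{-d})$. In the second we integrate by parts. By \eqref{first}, the volume and boundary terms are both $\cO(\mu(r)r^{-d})$.
\end{proof}

For the rest of the section, $\eta$ is a cut-off for $B_{\delta(x)/4}(x)$ in $B_{\delta(x)/2}(x)$, and
\[
\Psi:=\tP-\tP(x)\eta .
\]
This function vanishes at $x$ and on $\partial D$. By \eqref{first},
\begin{equation}\label{Psi}
\Psi=\cO(s\wedge\mu(s)),\qquad\tP(x)\nabla\eta=\cO(\mu(s)/s).
\end{equation}

\begin{lemma}[representation of the error]\label{L:rep}
If $\bar u$ is $(x,r)$-admissible, then
\begin{equation}\label{rep}
e_n\cdot\cR\bar u(x)=\int_DK_{ik}\,\partial_{ik}\bar u+\cO(\mu(r)),
\end{equation}
where
\begin{equation}\label{K}
K_{ik}:=v\,e_k\cdot a\nabla Q_i-\nabla v\cdot(a\Psi_i-\sigma_i)e_k=\cO\big(s^{-d}(s\wedge\mu(s))\big).
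\end{equation}
In particular $\cR\bar u(x)=\cO(E_0(r))$.
\end{lemma}

\begin{proof}
The bound in \eqref{K} follows from \eqref{green}, \eqref{Psi} and $\nabla Q=\cO((1+\delta)^{-1})$. Since $\cR$ annihilates affine functions, we may assume $\nabla\bar u(x)=0$. The function $w:=\cS\bar u-\bar u-\Psi_i\partial_i\bar u$ lies in $H_0^1(D)$, and
\[
\nabla w=\cR\bar u-\Psi_i\nabla\partial_i\bar u+\tP_i(x)\partial_i\bar u\,\nabla\eta .
\]
In particular $\nabla w(x)=\cR\bar u(x)$. We use $a\nabla\Phi_i-\bar ae_i=q_i+a\nabla Q_i$ and $q_i\cdot\nabla f=-\nabla\cdot(\sigma_i\nabla f)$. As in \cite{KLS}, this gives
\[
\cL w=\nabla\cdot\big((a\Psi_i-\sigma_i)\nabla\partial_i\bar u\big)+a\nabla Q_i\cdot\nabla\partial_i\bar u-\nabla\cdot\big(\tP_i(x)\partial_i\bar u\,a\nabla\eta\big).
\]
The fields under the divergence vanish linearly at $x$, so the Green representation can be differentiated at $x$. The first two terms give the integral in \eqref{rep}. On $\operatorname{supp}\nabla\eta$, \eqref{adm} gives $|\nabla\bar u|\le r\ln(1+\delta(x)/r)$. The third term therefore contributes
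\[
\cO\Big(\mu(\delta(x))\frac r{\delta(x)}\ln\Big(1+\frac{\delta(x)}r\Big)\Big)=\cO(\mu(r)),
\]
because $\mu(\delta(x))\lesssim\mu(r)\mu(\delta(x)/r)$. Finally, by \eqref{K} and \eqref{adm}, the integral in \eqref{rep} is $\cO(\mu(r)\ln(2+r))$.
\end{proof}

To remove the last logarithm we need an ergodic estimate for products of correctors. Any algebraic rate is enough.

\begin{lemma}[quadratic terms]\label{L:quad}
There are deterministic constants $\kappa_{ijk}$, depending only on the ensemble, with the following property. Let $S\ge1$, and let $f\in C^1(\bar D)$ be deterministic, vanish outside $B_S(x)$, and satisfy $|f|+S|\nabla f|\le S^{-d}$. Then
\[
\int_Df\,(\phi_iq^*_{jk}-\kappa_{ijk})=\cO(S^{-1/4}).
\]
The same holds for $\phi_j^*q_{ik}$, with other constants.
\end{lemma}

\begin{proof}
We drop the indices. For $\ell\ge1$ let $\phi^\ell:=\zeta_\ell*\phi$, so that $\nabla\phi^\ell=\cO(\ell^{-d/2})$. The difference $\phi-\phi^\ell$ is the convolution of $\nabla\phi$ with a vector measure supported in $\bar B_\ell$, of total variation at most $\ell$. Hence $Y_\ell:=(\phi-\phi^\ell)q^*$ is stationary.

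\textbf{Step 1.} The mean of $Y_\ell$. For $\ell\le\ell'\le2\ell$, stationarity and an integration by parts give
\[
|\en{Y_\ell}-\en{Y_{\ell'}}|=\Big|\Big\langle\int\zeta_\ell(\cdot-x)(\phi^{\ell'}-\phi^\ell)\nabla\cdot\sigma^*\Big\rangle\Big|\lesssim\frac{\mu^2(\ell)}\ell .
\]
So $\kappa:=\lim_{\ell\to\infty}\en{Y_\ell}$ exists, and $|\en{Y_\ell}-\kappa|\lesssim\mu^2(\ell)/\ell$.

\textbf{Step 2.} The fluctuation of $F:=\int_DfY_\ell$, for $\ell\le S$. Define $F'$ like $F$, with $\phi$ and $\phi^*$ replaced by the correctors $\tP$ and $\tP^*$ of a ball $B_{L'}(x)$, where $L'\ge4S$. The replacement is also made inside $q^*$. By the product rule, $\dot F'$ has the form required in Lemma \ref{L:fluct} on this ball, with $H=\ell S^{-d}\mathbf 1_{B_{2S}(x)}$. Thus $F'-\en{F'}=\cO(\ell S^{-d/2})$, uniformly in $L'$. By \eqref{first}, $F'\to F$ in all moments as $L'\to\infty$. Hence $F-\en F=\cO(\ell S^{-d/2})$.

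\textbf{Step 3.} Conclusion. Integrating by parts, and including the boundary term, we get for $\ell\le S$
\[
\int_Df\phi^\ell q^*=\int_Df\phi^\ell\,\nabla\cdot\sigma^*=\cO\big(\mu^2(S)S^{-1}+\mu(S)\ell^{-d/2}\big).
\]
Add the three estimates and choose $\ell=S^{1/2}$. The last assertion follows by exchanging $a$ and $a^*$.
\end{proof}

\textbf{Proof of Proposition \ref{P:err}.}
By Lemma \ref{L:rep} we may assume $r\ge4$. Most error terms will be controlled by
\begin{equation}\label{negl}
\int_{D\cap\{s\ge1/2\}}\frac{\ln^3(2+s)}{s^d}\Big(\frac1s+\frac1{\delta^{1/2}}\Big)dz+\int_{\partial D\cap\{s\ge1\}}\frac{\ln^3(2+s)}{s^d}\,dS\lesssim1,
\end{equation}
which follows from \eqref{cake} by a dyadic decomposition.

\textbf{Step 1.} Freezing the Hessian. Let $\chi$ be smooth and supported in $\{1\le s\le2r\}$, with $\chi=1$ on $\{2\le s\le r\}$ and $|\nabla^k\chi|\lesssim s^{-k}$. By \eqref{adm},
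\[
|\nabla^2\bar u-\chi\nabla^2\bar u(x)|\lesssim\mathbf 1_{\{s\le2\}}+\min\{(s/r)^\tau,r/s\}.
\]
By \eqref{K}, the integral of this function against $|K_{ik}|$ is $\cO(\mu(r))$. In view of \eqref{rep}, it suffices to prove that for fixed $i,k$,
\begin{equation}\label{goal}
\int_D\chi K_{ik}=\cO(\mu(r)).
\end{equation}

\textbf{Step 2.} Passing to a deterministic kernel. Lemmas \ref{L:rep} and \ref{L:transfer} give
\begin{equation}\label{v1}
\nabla v=\nabla\Phi_j^*\,\partial_j\bar v+\cO\big(E_0(s)s^{-d-1}\big)\qquad\text{for }s\ge1 .
\end{equation}
Consider the function $v-\bar v-(\tP_j^*-\tP_j^*(x))\partial_j\bar v$ on $\{s\ge1\}$. By \eqref{v1}, \eqref{first} and \eqref{gbar}, its gradient is $\cO(E_0(s)s^{-d-1})$, and its values on $\partial D$ are $\cO(\mu(s)s^{-d})$. Integrate along the ray from $z$ that points away from $x$, up to the first point of $\partial D$. This yields
\begin{equation}\label{v0}
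v=\bar v+\cO\big(E_0(s)s^{-d}\big)\qquad\text{for }s\ge1 .
\end{equation}
Insert \eqref{v1} and \eqref{v0} into \eqref{goal}. By \eqref{negl}, the errors are $\cO(1)$. The factor $\partial_n\Phi_m(x)=\cO(1)$ in $\bar v$ comes out of the integral.

Fix $m$ and set $\theta:=\chi\bar v_m$. This function is deterministic, vanishes on $\partial D$, and satisfies
\begin{equation}\label{theta}
|\theta|\lesssim s^{-d}(s\wedge\delta),\qquad|\nabla\theta|+s|\nabla^2\theta|\lesssim s^{-d},\qquad\|\theta\|_{L^2}\lesssim\mu(r).
\end{equation}
Replacing $\chi\nabla\bar v_m$ by $\nabla\theta$ costs $\cO(\mu(r))$, since $\nabla\chi$ is supported in two dyadic shells. So we must show that
\[
I:=\int_D\Big(\theta\,e_k\cdot a\nabla Q_i-\partial_j\theta\,\nabla\Phi_j^*\cdot(a\Psi_i-\sigma_i)e_k\Big)=\cO(\mu(r)).
\]
Write $\nabla\Phi_j^*=e_j+\nabla\phi_j^*+\nabla Q_j^*$. By Proposition \ref{P:layer} and \eqref{negl}, the term with $\nabla Q^*_j$ is $\cO(1)$. Also $(e_j+\nabla\phi_j^*)\cdot ae_k=\bar a_{jk}+q^*_{jk}$. Integrating the linear terms by parts, we get $I=I_1+I_2+\cO(1)$, where
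\begin{align*}
I_1&:=\int_D\theta\,\big(e_k\cdot a\nabla Q_i+\bar a_{jk}\partial_j\Psi_i-\partial_j\sigma_{ijk}\big),\\
I_2&:=\int_D\partial_j\theta\,\big(\sigma_{ilk}\partial_l\phi_j^*-\Psi_iq^*_{jk}\big).
\end{align*}

\textbf{Step 3.} The estimate $I_1=\cO(\mu(r))$. We have $\nabla\Psi=\nabla\phi+\nabla Q-\tP(x)\nabla\eta$. The integral $\int|\theta||\nabla\eta|$ is bounded, and it vanishes unless $\delta(x)\le8r$. So the term with $\tP(x)$ is $\cO(\mu(r))$. By \eqref{clt} and \eqref{fluct}, the terms with $\nabla\phi$ and $\nabla\sigma$, and the fluctuations of the terms with $\nabla Q$, are $\cO(\|\theta\|_{L^2})=\cO(\mu(r))$. It remains to show that
\begin{equation}\label{means}
\Big|\int_D\theta\en{\nabla Q}\Big|+\Big|\int_D\theta\en{a\nabla Q}\Big|\lesssim1 .
\end{equation}

Split $\theta=\eta\theta+\theta'$. On $\operatorname{supp}\eta$ we have $\nabla Q=\cO(1/\delta(x))$, and $\int|\eta\theta|\lesssim\delta(x)$. This settles the part $\eta\theta$.

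On $\operatorname{supp}\theta'$ we have $s\ge\delta(x)/4$, hence $\delta\le5s$. By \eqref{theta}, $|\nabla^j\theta'|\lesssim s^{-d}\delta^{1-j}$ for $j=0,1,2$. Take a Whitney partition of unity $\{\chi_B\}$ of $D$, subordinate to balls $B$ of bounded overlap with centers $x_B$ and radii $\delta(x_B)/40$. If $B$ meets $\operatorname{supp}\theta'$, then on $B$ we have $1/2\le s\le3r$, and $s$ and $\delta$ are comparable to their values $s_B$ and $\delta_B$ at $x_B$. Thus $\chi_B\theta'$ is $Cs_B^{-d}\delta_B^{d+1}$ times an element of $\cT_{\delta_B/2}(x_B)$. By \eqref{Qmean}, the contribution of $\theta'$ to \eqref{means} is at most a constant times
\[
\sum_B\frac{\delta_B^d}{s_B^d}\Big(\delta_B^{-1/2}+\Big(\frac{\delta_B}L\Big)^{1/2}\Big)\lesssim\int_{D\cap\{1/2\le s\le3r\}}\frac1{s^d}\Big(\delta^{-1/2}+\Big(\frac sL\Big)^{1/2}\Big)dz\lesssim1 .
\]

\textbf{Step 4.} The estimate $I_2=\cO(1)$. Let $P:=\Psi-\phi$. Then $P=\cO(\mu(s))$ and $\nabla P=\cO((1+\delta)^{-1}+\mu(s)/s)$. We use the identities
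\[
P_iq^*_{jk}=\partial_l(P_i\sigma^*_{jkl})-\sigma^*_{jkl}\partial_lP_i,\qquad\sigma_{ilk}\partial_l\phi_j^*=\partial_l(\sigma_{ilk}\phi_j^*)+\phi_j^*q_{ik},
\]
and integrate the two total derivatives by parts. The resulting volume and boundary terms are $\cO(1)$ by \eqref{theta} and \eqref{negl}, and so is the term with $\sigma^*\nabla P$. Hence
\[
I_2=\int_D\partial_j\theta\,\big(\phi_j^*q_{ik}-\phi_iq^*_{jk}\big)+\cO(1).
\]
Decompose $\partial_j\theta$ smoothly into pieces supported in $\{S/4\le s\le S\}$, with $S\ge1$ dyadic. Apply Lemma \ref{L:quad} to each piece. The errors sum to $\cO(1)$. The main terms add up to constant multiples of $\int_D\partial_j\theta$, which vanishes because $\theta=0$ on $\partial D$. This proves \eqref{goal}.
\qed

\medskip
\textbf{Proof of Theorem \ref{T:green}.}
Let $r=|x-y|$. If $r\ge1$, Proposition \ref{P:err} and Lemma \ref{L:transfer} give $\cE(x,y)=\cO(\mu(r)r^{-d-1})$. If $r<1$ the same bound holds, because both terms of $\cE$ are $\cO(r^{-d})$. Rescaling gives \eqref{main}.

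For \eqref{main2}, the function $\bar U:=L^2\bar u(\cdot/L)$ is $C\|\bar u\|_{C^{2,\tau}}$ times a function that is $(z,L)$-admissible for every $z\in D$. Since $\cR\bar U(Lx)=L(\nabla u_\eps-\nabla\Phi_{\eps,i}\partial_i\bar u)(x)$, Proposition \ref{P:err} gives the claim.
\qed

\section{Lower bounds}\label{S:lower}

\noindent
In this section $a=A(\gamma)\mathrm{Id}$ with $A=2+\tanh$, the covariance of $\gamma$ is $\mathsf c(x)=e^{-|x|^2}$, and $D=B_L$. This ensemble satisfies \eqref{a:1}--\eqref{a:3}; see \cite[Section 3.2]{JO}. We have $a^*=a$, and the law is invariant under all isometries. Consequently
\[
\bar a=a_0\mathrm{Id},\qquad\en{A'(\gamma)(e_i+\nabla\phi_i)\cdot(e_j+\nabla\phi_j)}=a_1\delta_{ij},
\]
with $a_0,a_1>0$. We first compute the large-scale correlation between $\nabla\phi$ and $\gamma$, in the spirit of Mourrat and Otto \cite{MO}.

\begin{lemma}\label{L:gauss}
Let $\theta$ be a real even Schwartz function with $\hat\theta\in C_0^\infty(\{1<|\xi|<2\})$. Put $\theta_R:=R^{-d}\theta(\cdot/R)$ and $\psi_R:=\theta_R*\theta_R*\gamma$. There is $c_1>0$ such that
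\[
\lim_{R\to\infty}R^d\en{\psi_R\,\partial_k\phi_i}=-T_{ik},\qquad T_{ik}:=c_1\int\frac{\xi_i\xi_k}{|\xi|^2}\,\hat\theta(\xi)^2d\xi .
\]
In particular $\|\partial_2\phi_1\|_2>0$.
\end{lemma}

\begin{proof}
Let $v$ and $\bar v$ be the finite-energy solutions of $\cL v=\partial_k\theta_R=-a_0\Delta\bar v$ in $\R^d$, where $\bar v$ is a Schwartz function. Stationarity and Gaussian integration by parts give
\[
\en{\psi_R\partial_k\phi_i}=\Big\langle\int\theta_R\gamma\int\theta_R\partial_k\phi_i\Big\rangle=\int(\mathsf c*\theta_R)\,\en{A'(\gamma)\nabla v\cdot(e_i+\nabla\phi_i)} .
\]
To justify the second equality, apply it first to the Dirichlet correctors of $B_{L'}$, whose functional derivative was computed in Lemma \ref{L:fluct}. Then let $L'\to\infty$, using \eqref{first} and the convergence in energy of the Dirichlet approximations of $v$.

With $(\phi,\sigma)(0)=0$, we have $\cL(v-\bar v-\phi_j\partial_j\bar v)=\nabla\cdot((a\phi_j-\sigma_j)\nabla\partial_j\bar v)$. The energy estimate and \eqref{clt} yield
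\[
\Big(\int\|\nabla v-(e_j+\nabla\phi_j)\partial_j\bar v\|_2^2\Big)^{1/2}\lesssim\mu(R)R^{-1-d/2}.
\]
As $\|\mathsf c*\theta_R\|_{L^2}\lesssim R^{-d/2}$, it follows that
\[
\en{\psi_R\partial_k\phi_i}=a_1\int(\mathsf c*\theta_R)\partial_i\bar v+o(R^{-d}).
\]
Plancherel's theorem gives the limit, with $c_1=(2\pi)^{-d}a_1a_0^{-1}\int\mathsf c$. For the last claim, choose $\theta\neq0$ with $\hat\theta$ supported in $\{\xi_1\xi_2>0\}$.
\end{proof}

\textbf{Proof of Theorem \ref{T:lower}(i).}
After rescaling, $C\le r\le cL$. The idea is to test $\cE$ with a random divergence-free field, which annihilates the true Green function.

\textbf{Step 1.} Averaging in $y$. Let $\Gamma$ be the fundamental solution of $-a_0\Delta$. Then $\partial_{11}\Gamma(te_2)$ is a nonzero multiple of $t^{-d}$, so $|\partial_{112}\Gamma(re_2)|\sim r^{-d-1}$. The third derivatives of $\bar G(x,y)-\Gamma(x-y)$ are $O(L^{-d-1})$ on $B_{L/2}\times B_{L/2}$. Put
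\[
g:=\zeta_{c'r},\qquad\eta:=\zeta_{c'r}(\cdot-re_2),\qquad\bar u_0:=\int g(y)\partial_{y_1}\bar G(\cdot,y)\,dy .
\]
If the constants $c$ and $c'\le 1/4$ are small enough, then
\begin{equation}\label{u0}
\Big|\int\eta\,\partial_{12}\bar u_0\Big|\gtrsim r^{-d-1},\qquad|\nabla^2\bar u_0|\lesssim r^{-d-1}\ \text{ on }\operatorname{supp}\eta .
\end{equation}
On $\operatorname{supp}\eta$, the vector field $\int g(y)\cE(\cdot,y)e_1\,dy$ differs by a gradient from $-\nabla\tP_i\,\partial_i\bar u$, where
\[
\bar u:=\bar u_0+\bar u_1,\qquad\bar u_1:=\int g(y)\,\partial_1\tP_j(y)\,\partial_{y_j}\bar G(\cdot,y)\,dy .
\]
An integration by parts and \eqref{first} show that $\nabla^2\bar u_1=\cO(\mu(r)r^{-d-2})$ on $\operatorname{supp}\eta$.

\textbf{Step 2.} Testing in $x$. In Lemma \ref{L:gauss}, choose $\theta\ne0$ with $\hat\theta$ even in each coordinate and supported in $\{|\xi_1|>|\xi_2|\}$. Then $T$ is diagonal and $T_{11}>T_{22}$. Let
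\[
\psi:=\sum_RR^2\psi_R,\qquad f:=\big(\partial_2(\eta\psi),-\partial_1(\eta\psi),0,\dots,0\big),
\]
where $R$ runs over the powers of two in $[R_1,r^{1/2}]$, and $R_1$ is a large constant. Once $r$ is large in terms of $R_1$, we have $\sum_RR^{2-d}\sim\mu^2(r)$. The stationary fields $\psi_R$ have disjoint spectra, and $\|\psi_R\|_2+R\|\nabla\psi_R\|_2\lesssim R^{-d/2}$. Hence
\[
\|\psi\|_2\lesssim r^{1/2},\qquad\|\nabla\psi\|_2\lesssim\mu(r),\qquad\int\|f\|_2\,dx\lesssim\mu(r).
\]
Since $\nabla\cdot f=0$, integration by parts gives
\[
X:=\iint g(y)f(x)\cdot\cE(x,y)e_1\,dy\,dx=\int\eta\psi\big(\partial_1\tP_i\,\partial_{2i}\bar u-\partial_2\tP_i\,\partial_{1i}\bar u\big).
\]
On $\operatorname{supp}\eta$ we have $\nabla Q=\cO(1/r)$. Replacing $\tP$ by $\phi$ and $\bar u$ by $\bar u_0$ therefore changes $\en X$ by $O(\mu(r)r^{-d-3/2})$. By Lemma \ref{L:gauss},
\[
\en X=\sum_RR^{2-d}\Big((T_{22}-T_{11})\int\eta\,\partial_{12}\bar u_0+o(1)r^{-d-1}\Big)+O\big(\mu(r)r^{-d-3/2}\big),
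\]
where $o(1)\to0$ as $R\to\infty$, uniformly in $r$ and $L$. Choose first $R_1$ and then $C$ large. By \eqref{u0}, $|\en X|\gtrsim\mu^2(r)r^{-d-1}$. On the other hand,
\[
|\en X|\lesssim\mu(r)\sup\big\{\|\cE(x,y)\|_2:\ x\in\operatorname{supp}\eta,\ y\in\operatorname{supp}g\big\}.
\]
This proves (i).
\qed

\medskip
\textbf{Proof of Theorem \ref{T:lower}(ii).}
Normalize $(\phi,\sigma)(0)=0$, and put
\[
n(z):=\frac zL,\qquad m_i:=\en{\tP_i},\qquad X_i:=\en{(a-\bar a)\nabla Q_i},\qquad\mathcal Y:=\int_Dn_in_j\en{\nabla Q_j\cdot a\nabla Q_i}.
\]

\textbf{Step 1.} The lower bound $\mathcal Y\gtrsim L^{d-1}$. Let $y\in\partial D$ and let $e$ be a unit tangent vector at $y$. Since $Q=-\phi$ on $\partial D$, we have $n_i\,e\cdot\nabla Q_i(y)=-n_i\,e\cdot\nabla\phi_i(y)$. By invariance under isometries, this has the law of $-\partial_2\phi_1(0)$, which is nonzero by Lemma \ref{L:gauss}. The H\"older bounds on $\nabla\tP$ and $\nabla\phi$ then give $\|n_i\nabla Q_i\|_2\gtrsim1$ in a boundary layer of fixed width. The claim follows from ellipticity.

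\textbf{Step 2.} Energy and commutator. Insert $a\nabla Q_j=a\nabla\tP_j+(a-\bar a)e_j-q_j$. The stationary form of the corrector equation gives $\en{q_j\cdot\nabla\phi_i}=0$. Hence
\[
\en{\nabla Q_j\cdot a\nabla Q_i}=e_j\cdot X_i+\en{\nabla\tP_j\cdot a\nabla Q_i}-\en{q_j\cdot\nabla\tP_i}.
\]
The fields $a\nabla Q_i$ and $q_j$ are divergence-free, and $\tP\in H^1_0(D)$. Therefore
\[
\mathcal Y=\int_Dn_i\,n\cdot X_i+\int_D\nabla(n_in_j)\cdot\big\langle-\tP_j\,a\nabla Q_i+Q_iq_j+\phi_iq_j\big\rangle .
\]
In $D$ we have $\tP,Q,\sigma=\cO(\mu(L))$, and $\int_D\|\nabla Q\|_2\lesssim L^{d-1}\ln L$ by Proposition \ref{P:layer}. So the term with $\tP_j$ is $O(L^{d-2}\ln^2L)$. The same holds for the term with $Q_iq_j$, after writing $q_j=\nabla\cdot\sigma_j$ and integrating by parts. The function $\nabla(n_in_j)$ is odd, so its integral over $D$ vanishes. Lemma \ref{L:quad}, with $x=0$ and $S=2L$, shows that the term with $\phi_iq_j$ is $O(L^{d-5/4})$. Thus
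\begin{equation}\label{energy}
\mathcal Y=\int_Dn_i\,n\cdot X_i+o(L^{d-1}).
\end{equation}

\textbf{Step 3.} Conclusion. Let $\varrho:=(1-|n|^2)/2$ and $w_i:=-\varrho z_i\in H^1_0(D)$. Then
\[
0\le\varrho\le\delta/L,\qquad\nabla w_i=n_in-\varrho e_i,\qquad\Delta w_i=-(d+2)\partial_i\varrho .
\]
By Lemma \ref{L:comm},
\[
\Big|\int_D\varrho\,e_i\cdot X_i\Big|\lesssim\frac{\mu(L)}L\int_D\|\nabla Q\|_2=o(L^{d-1}).
\]
Since $\cL Q_i=0$ and $m_i\in H_0^1(D)$,
\[
\int_D\nabla w_i\cdot X_i=-a_0\int_D\nabla w_i\cdot\nabla m_i=a_0\int_Dm_i\Delta w_i=a_0(d+2)\int_D\varrho\,\partial_im_i .
\]
Together with \eqref{energy} and Step 1, this gives $\int_D\varrho\,\partial_im_i\gtrsim L^{d-1}$ for large $L$.

By Proposition \ref{P:layer}, $\varrho|\nabla m|\lesssim1/L$. The layer $\{\delta\le c'L\}$ thus contributes at most $Cc'L^{d-1}$ to this integral. Fix $c'$ small and let $g(x):=\frac12(1-|x|^2)\chi(x)$, where $\chi\in C_0^\infty(B_1)$ takes values in $[0,1]$ and equals $1$ on $B_{1-c'}$. Then $\int_Dg(z/L)\,\partial_im_i\,dz\gtrsim L^{d-1}$. Dividing by $L^d$ gives (ii).
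\qed

\end{document}
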